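# The Deligne–Simpson problem for involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when there is an irreducible tuple of involutions in $\mathrm{GL}_n(\mathbb C)$ whose cyclically adjacent pairs lie in prescribed semisimple conjugacy classes. The criterion is stated in a star-shaped root system. It determines the restrictions to finite parabolic subgroups of the irreducible representations of every polygonal Coxeter group, and it extends to all cocompact groups of the hyperbolic plane that do not preserve orientation. The nonabelian Hodge correspondence turns the problem into one about real points. We then vary the parabolic weights and reflect at rigid Higgs bundles until a generic Hermitian parabolic bundle carries a connection.

## 1. Introduction

Fix $k\ge3$ and, for each $j\in\mathbb Z/k$, a pair of involutions of $\mathbb C^n$ with diagonalisable product. Are there involutions $S_1,\dots,S_k\in\mathrm{GL}_n(\mathbb C)$ with the following properties?

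- Each pair $(S_j,S_{j+1})$ is conjugate to the $j$-th given pair.
- The tuple is *irreducible*: only $0$ and $\mathbb C^n$ are stable under all the $S_j$.

Here an involution is any matrix with square $1$. The main example comes from the Coxeter group of a polygon,
$$W=\langle s_1,\dots,s_k\mid s_j^2=(s_js_{j+1})^{m_j}=1\rangle .$$
For this group the question asks which representations of the dihedral vertex groups are the restrictions of one irreducible representation of $W$.

The products $A_j=S_jS_{j+1}$ satisfy $A_1\cdots A_k=1$. The existence of irreducible solutions of this equation in given conjugacy classes is the Deligne–Simpson problem [Si91, Kat, Ko]. Crawley-Boevey conjectured an answer in terms of roots [CB04] and proved its sufficiency with Shaw [CBS]. Necessity was proved by Crawley-Boevey and Hubery [CBH] and by Shu [Shu], and again by Hennecart [He]. This settles the question for the rotation subgroup of $W$.

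Less is known about $W$ itself. Hu classified a special class of representations of Coxeter groups by gluing dihedral representations [Hu]. Alessandrini, Lee and Schaffhauser described the Hitchin components of orbifolds with mirrors [ALS], and Porti computed local dimensions of orbifold character varieties [Po]. Falbel and Wentworth treated a related problem for antiunitary involutions [FW]. Nonabelian Hodge theory on real curves is developed in [BaS, BCG, BiS], and components of real loci are studied in [SS]. To our knowledge no existence criterion was available, even for triangle groups. We give one for all $k$ and $n$. Pairs whose product has Jordan blocks are not treated; they do not occur for $W$.

### 1.1. Local types

Let $I=\bigsqcup_j I_j$ be a finite set of labels. We suppose given an involution $a\mapsto a^*$ of each $I_j$ with exactly two fixed points $j^+$ and $j^-$. Let $\Xi$ be the set of maps $\xi:I\to\mathbb C^*$ that are injective on each $I_j$ and satisfy
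$$\xi_{a^*}=\xi_a^{-1},\qquad \xi_{j^\pm}=\pm1 .$$
It is a dense open subset of a torus $(\mathbb C^*)^r$, where $r$ is the number of pairs $\{a,a^*\}$ with $a\neq a^*$.

Let $\Lambda\subset\mathbb Z^I$ be the lattice of vectors $\alpha$ whose *rank* $|\alpha|=\sum_{a\in I_j}\alpha_a$ is independent of $j$. We write $e_a$ for the coordinate vectors, $(\alpha^*)_a=\alpha_{a^*}$ and $\xi^\alpha=\prod_a\xi_a^{\alpha_a}$.

Since $A_j$ is conjugate to its inverse, its eigenvalues may be written $\xi_a$, $a\in I_j$, with multiplicities $\alpha_a\ge0$ satisfying $\alpha=\alpha^*$. Put $t_j=\operatorname{tr}S_j$. We call $(\alpha,t)$ the *type* of the tuple. The traces of $S_j$ on $\ker(A_j-1)$ and $\ker(A_j+1)$ are $(t_j+t_{j+1})/2$ and $(t_j-t_{j+1})/2$. Thus $\xi$ and the type determine the conjugacy classes of all the pairs, and
$$\alpha_{j^+}\pm\frac{t_j+t_{j+1}}2\in2\mathbb Z_{\ge0},\qquad \alpha_{j^-}\pm\frac{t_j-t_{j+1}}2\in2\mathbb Z_{\ge0}.\tag{1.1}$$
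Let $\operatorname{Adm}(\alpha)$ be the set of $t\in\mathbb Z^k$ satisfying (1.1). These are exactly the traces for which each pair exists separately.

### 1.2. The root system

Define
$$(\alpha,\beta)=\sum_a\alpha_a\beta_a-(k-2)|\alpha||\beta|,\qquad p(\alpha)=1-\tfrac12(\alpha,\alpha).\tag{1.2}$$
Order each $I_j$ as $a_{j1},a_{j2},\dots$. The vectors $\sum_je_{a_{j1}}$ and $e_{a_{j,i+1}}-e_{a_{ji}}$ are the simple roots of a star-shaped Kac–Moody root system in $\Lambda$. Its Weyl group contains the permutations of each $I_j$, so the set of roots does not depend on the orders. The roots of rank zero are the $e_a-e_b$ with $a\ne b$ in one $I_j$. A root of positive rank has nonnegative entries, and a root of negative rank has nonpositive entries.

Let $\Delta_\xi$ be the set of roots $\gamma$ with $|\gamma|>0$ and $\xi^\gamma=1$. Let $\Sigma_\xi$ be the set of $\alpha\in\Delta_\xi$ such that $p(\alpha)>\sum_ip(\gamma_i)$ whenever $\alpha$ is a sum of two or more elements $\gamma_i\in\Delta_\xi$. For semisimple classes, the solution of the Deligne–Simpson problem reads as follows.

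**Theorem 1.1** ([CBS, CBH, Shu]). *There is an irreducible solution of $A_1\cdots A_k=1$ in diagonalisable matrices, with eigenvalues $\xi_a$ of multiplicities $\alpha_a$, if and only if $\alpha\in\Sigma_\xi$.*

### 1.3. The main theorem

The conditions $\alpha\in\Sigma_\xi$ and $t\in\operatorname{Adm}(\alpha)$ are not sufficient for our problem (see §4.2). The traces must also be admissible for a smaller vector.

**Definition 1.2.** Let $\alpha=\alpha^*$. A *folding root* of $\alpha$ is a real root $\beta$ that lies in $\Sigma_\eta$ for some $\eta\in\Xi$ and satisfies
$$(\beta,\beta^*)=0,\qquad(\alpha,\beta)>0,\qquad\beta+\beta^*\le\alpha .$$
The corresponding *fold* of $\alpha$ is $\alpha-(\alpha,\beta)(\beta+\beta^*)$. We denote by $\alpha^{\mathrm{red}}$ any vector obtained from $\alpha$ by folding until no folding root remains.

This is a finite procedure. A fold lowers the rank, and there are finitely many candidates $\beta$. For each candidate, $\eta^\beta=1$ is an equation of the form $\eta_b\eta_{b'}=\pm1$, and it suffices to test a generic solution $\eta$.

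**Theorem A.** *Let $\xi\in\Xi$ and $\alpha=\alpha^*$. There is an irreducible tuple of involutions with eigenvalues $\xi$ and type $(\alpha,t)$ if and only if one of the following holds.*

*(a) $\alpha\in\Sigma_\xi$ and $t\in\operatorname{Adm}(\alpha^{\mathrm{red}})$.*

*(b) $t=0$ and $\alpha=\beta+\beta^*$, where $\beta\in\Sigma_\xi$ and either $\beta\ne\beta^*$ or $p(\beta)>0$.*

*There is such a tuple with $(A_j)_j$ irreducible if and only if (a) holds.*

In particular, for $\alpha\in\Sigma_\xi$ the set $\operatorname{Adm}(\alpha^{\mathrm{red}})$ does not depend on the choice of folds.

### 1.4. Strategy of the proof

A tuple of involutions is a local system on a punctured sphere that is equivariant under complex conjugation. It gives a fixed point of a holomorphic involution of a character variety. On the moduli space of Higgs bundles this involution becomes antiholomorphic, and the traces $t_j$ become signatures of Hermitian forms. Real points of a smooth connected space are Zariski dense as soon as one exists, so we can then argue by general position.

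Three steps follow. First we vary the parabolic weights, by the method of [Shu, §3.5], to show that the possible signatures do not depend on the eigenvalues. Next we move the eigenvalues to a wall on which a folding root is the vector of a rigid object. Reflecting at this object and at its mirror image lowers the rank and preserves the signatures. Finally, when no folding root remains, we show that every summand of a generic Hermitian parabolic bundle has degree zero. As in [CB04], Weil's criterion then supplies a connection.

## 2. The proof

We prove the theorem on an arbitrary real curve. This section states the three reduction steps and deduces the theorem from them. The steps themselves are proved in §3.

### 2.1. Equivariant local systems

Let $X$ be a compact connected Riemann surface of genus $g$ with an antiholomorphic involution $\sigma$. Let $D$ be a $\sigma$-stable set of $k\geq1$ points, with $2g-2+k>0$. We now take labels $I=\bigsqcup_{x\in D}I_x$ with $I_x^*=I_{\sigma x}$, and with two fixed labels $x^\pm$ whenever $\sigma x=x$. We define $\Xi$ and $\Lambda$ as before, and replace $k-2$ by $2g-2+k$ in (1.2).

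A *$\xi$-local system with vector $\alpha$* is a local system on $X\setminus D$ whose monodromy at $x$ is semisimple, with eigenvalues $\xi_a$ of multiplicities $\alpha_a$ for $a\in I_x$. Its pull-back by $\sigma$ has vector $\alpha^*$.

An *equivariant* local system is one equipped with a flat $\mathbb C$-linear lift $S$ of $\sigma$ such that $S^2=1$. Its type is $(\alpha,t)$, where $t(L)$ is the trace of $S$ along a component $L$ of $X^\sigma\setminus D$. The set $\operatorname{Adm}(\alpha)$ is defined by $|\alpha|\pm t(L)\in2\mathbb Z_{\ge0}$ for all $L$, together with (1.1) for the two values of $t$ adjacent to each real point of $D$.

For $g=0$ we define $\Delta_\xi$ and $\Sigma_\xi$ as in §1.2. For $g\ge1$, let $\Sigma_\xi$ consist of all nonzero $\alpha\ge0$ with $\xi^\alpha=1$, with one exception: if $g=1$ and $\alpha=n\delta$ with $\delta\in\Lambda$ of rank one, we require $n$ to be the order of $\xi^\delta$. When $g\geq1$ every nonnegative vector has $(\beta,\beta)\le0$. There are then no folding roots, and $\alpha^{\mathrm{red}}=\alpha$.

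**Theorem B.** *Let $\alpha=\alpha^*$. There is an irreducible equivariant $\xi$-local system of type $(\alpha,t)$ if and only if condition (a) or (b) of Theorem A holds. There is one whose underlying local system is irreducible if and only if (a) holds.*

Take $X=\mathbb P^1$, $\sigma(z)=\bar z$ and $D\subset\mathbb{RP}^1$. Then $(X\setminus D)/\sigma$ is an ideal polygon with mirror sides. Its orbifold fundamental group is the free product of the $k$ groups of order two generated by the reflections in the sides. Products of adjacent reflections are loops around the punctures. Theorem A is therefore this case of Theorem B.

### 2.2. The sets $\Sigma_\xi$

For $\xi$-local systems $U,V$ with vectors $\alpha,\beta$, the Euler–Poincaré formula and duality give
$$(\alpha,\beta)=\dim\operatorname{Hom}(U,V)+\dim\operatorname{Hom}(V,U)-\dim H^1(X,j_*\mathcal Hom(U,V)),\tag{2.1}$$
where $j:X\setminus D\to X$ is the inclusion; see [Kat, Chapter 1].

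**Lemma 2.1.** *Let $\xi\in\Xi$.*

*(i) The vector of an irreducible $\xi$-local system lies in $\Sigma_\xi$.*

*(ii) If $\alpha=\gamma_1+\dots+\gamma_s$ with $s\ge2$ and $\alpha,\gamma_i\in\Sigma_\xi$, then $p(\alpha)>\sum_ip(\gamma_i)$.*

*(iii) If $g=0$, every element of $\Delta_\xi$ is a sum of elements of $\Sigma_\xi$, and $(\gamma,\delta)\le0$ for distinct $\gamma,\delta\in\Sigma_\xi$.*

*Proof.* Let $g=0$. Then (i) is part of Theorem 1.1 and (ii) holds by definition. The first assertion of (iii) follows by induction on the rank, and the second from Theorem 1.1 and (2.1).

Let $g\ge1$. Taking determinants gives (i), except that for $g=1$ and scalar monodromy we also use the following fact: an irreducible pair of matrices with scalar commutator $\zeta$ has size equal to the order of $\zeta$.

For (ii), put
$$n_{il}=-(\gamma_i,\gamma_l)=(2g-2)|\gamma_i||\gamma_l|+\sum_x\sum_{a\ne b\in I_x}\gamma_{i,a}\gamma_{l,b}.$$
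Then $p(\alpha)-\sum p(\gamma_i)=1-s+\sum_{i<l}n_{il}$. If $g\ge2$, every $n_{il}\ge2$ and we are done.

Suppose $g=1$. If $\alpha$ is a multiple of a rank one vector, there is no such decomposition. Otherwise, join $i$ and $l$ when $n_{il}>0$. The resulting graph is connected, because $n_{il}=0$ only if $\gamma_i$ and $\gamma_l$ are multiples of the same rank one vector. Moreover
$$\prod_x\prod_{a\ne b\in I_x}(\xi_a/\xi_b)^{\gamma_{i,a}\gamma_{l,b}}=(\xi^{\gamma_i})^{|\gamma_l|}(\xi^{\gamma_l})^{-|\gamma_i|}=1,$$
which excludes $n_{il}=1$. Hence $\sum_{i<l}n_{il}\ge2(s-1)$. ∎

Write $\Sigma_0$, and $\Delta_0$ if $g=0$, for the sets attached to a point of $\Xi$ with multiplicatively independent coordinates. For $\gamma=\gamma^*$ the number $\xi^\gamma=\pm1$ is independent of $\xi$. Thus
$$\Delta_0=\{\gamma\in\Delta_\xi\mid\gamma=\gamma^*\}\quad\text{for every }\xi\in\Xi .$$
In any genus, if $\alpha=\alpha^*$ lies in some $\Sigma_\xi$, it lies in $\Sigma_0$. Conversely, an element of $\Sigma_0$ lies in $\Sigma_\xi$ for all $\xi$ in a dense Zariski open set, since only finitely many vectors $\gamma\le\alpha$ are involved.

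### 2.3. Reduction to vectors without folding roots

Let $T_\xi(\alpha)\subset\operatorname{Adm}(\alpha)$ be the set of $t$ for which there is an equivariant $\xi$-local system of type $(\alpha,t)$ with irreducible underlying local system.

**Proposition 2.2.** *For $\alpha\in\Sigma_0$, the set $T_\xi(\alpha)$ is the same for all $\xi$ such that $\alpha\in\Sigma_\xi$.*

We denote this set by $T(\alpha)$.

**Proposition 2.3.** *Let $g=0$ and $\alpha\in\Sigma_0$. Let $\eta\in\Xi$, and let $\beta\in\Sigma_\eta$ be a real root with $(\beta,\beta^*)=0$. Then $\alpha'=\alpha-(\alpha,\beta)(\beta+\beta^*)$ lies in $\Sigma_0$, and $T(\alpha')=T(\alpha)$.*

**Proposition 2.4.** *If $\alpha\in\Sigma_0$ has no folding root, then $T(\alpha)=\operatorname{Adm}(\alpha)$.*

### 2.4. The proof of Theorems A and B

If $T_\xi(\alpha)$ is nonempty, then $\alpha\in\Sigma_\xi$ by Lemma 2.1(i). If $\alpha\in\Sigma_\xi$, the three propositions give
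$$T_\xi(\alpha)=T(\alpha)=T(\alpha^{\mathrm{red}})=\operatorname{Adm}(\alpha^{\mathrm{red}}).$$
This proves the assertion about (a).

By Clifford theory, the remaining irreducible equivariant local systems are the $U\oplus\sigma^*U$ with $U$ irreducible and $U\not\cong\sigma^*U$. Their type is $(\beta+\beta^*,0)$, where $\beta\in\Sigma_\xi$ is the vector of $U$. If $\beta=\beta^*$ and $p(\beta)=0$, then (2.1) forces $U\cong\sigma^*U$. So all these local systems satisfy (b).

Conversely, assume (b). If $g\ge1$ and $\alpha\in\Sigma_\xi$, then (a) holds too, and we are done. Otherwise either $g=0$, or $g=1$ and $\beta$ is a multiple of a rank one vector. An irreducible $U$ with vector $\beta$ is given by Theorem 1.1 in the first case and by clock and shift matrices in the second. If $\beta\ne\beta^*$, then $U\not\cong\sigma^*U$. If $\beta=\beta^*$ and $p(\beta)>0$, we can choose $U\not\cong\sigma^*U$ by Remark 3.5. ∎

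## 3. The reduction steps

### 3.1. Parabolic bundles

Write
$$\xi_a=\exp(-2\pi iw_a+4\pi c_a)$$
with $w_a,c_a$ real. We take $w_{x^+}=0$, $w_{x^-}=1/2$, and $w_{a^*}=-w_a$ for the other labels. Also $c_{a^*}=-c_a$ for all $a$. We abbreviate this by $\xi=(w,c)$. The hyperplanes $w_a-w_b\in\mathbb Z$, for $a\ne b$ in one $I_x$, cut the affine space of weights $w$ into open *chambers*.

For $w$ in a chamber, a *parabolic bundle* is a locally free $\mathcal O_X(*D)$-module $E$ with the following structure at each $x\in D$. There is a decreasing left continuous filtration by lattices $E^u$, $u\in\mathbb R$, which jumps only at $w(I_x)+\mathbb Z$ and satisfies $E^{u+1}=zE^u$ for a local coordinate $z$.

The *vector* of $E$ is given by $\alpha_a=\dim\operatorname{gr}_aE$, where $\operatorname{gr}_aE=E^{w_a}/E^{>w_a}$. Its degree is
$$\deg_wE=\deg E^0+\sum_a\alpha_a\{w_a\},$$
where braces denote fractional parts. The category of parabolic bundles depends only on the chamber. The degree is an affine function of $w$ there, and we extend it to the closure.

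Let $E^\dagger=\overline{\sigma^*E^\vee}$. This is a parabolic bundle with vector $\alpha^*$ and degree $-\deg_wE$. The functor $\dagger$ is a contravariant antilinear involution, and it too depends only on the chamber.

A *Hermitian structure* is an isomorphism $\varphi:E\to E^\dagger$ with $\varphi^\dagger=\varphi$. Away from $D$ it is a sesquilinear pairing $E_y\times E_{\sigma y}\to\mathbb C$ with $\langle v,u\rangle=\overline{\langle u,v\rangle}$. Its *type* is $(\alpha,t)$, where $t(L)$ is the signature of this form along $L\subset X^\sigma\setminus D$, that is, the number of positive squares minus the number of negative squares.

### 3.2. Higgs bundles and connections

Let $\xi=(w,c)$, and choose a chamber whose closure contains $w$. A *$\xi$-Higgs bundle* is a parabolic bundle with a logarithmic Higgs field $\theta$ that preserves the lattices and has residue $ic_a$ on $\operatorname{gr}_a$. Let $\mathcal A_\xi$ be the category of $w$-semistable $\xi$-Higgs bundles of degree zero.

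If $w$ lies on the boundary of the chamber, labels whose weights coincide have different residues. Merging their steps gives a filtered Higgs bundle in the sense of [Si90] with semisimple graded residues. The original lattices are recovered from the eigenspaces. In all cases, $\mathcal A_\xi$ is therefore an abelian category of finite length whose simple objects are the stable ones.

If $c=0$, then $w$ lies in a chamber. A *$\xi$-connection* is then a parabolic bundle with a logarithmic connection that preserves the lattices and has residue $u$ on $E^u/E^{>u}$. By Deligne's extension, $\xi$-connections are equivalent to $\xi$-local systems.

The functor $\dagger$ acts on both categories, through the conjugate transpose of a Higgs field and the conjugate dual of a connection. An object is *Hermitian* if it carries a Hermitian structure that is a morphism in the category.

We use the standard deformation theory of these objects [BR, Yok]. For $V,V'$ in either category, let $H^i(V,V')$ be the hypercohomology of
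$$\mathcal Hom_{\mathrm{par}}(E,E')\longrightarrow\mathcal Hom_{\mathrm{spar}}(E,E')\otimes K_X(D).\tag{3.1}$$
The first sheaf consists of parabolic maps. The subscript "spar" denotes those inducing zero on the graded pieces. We have $H^0=\operatorname{Hom}$ and $H^1=\operatorname{Ext}^1$. The trace pairing makes $H^i(V,V')$ dual to $H^{2-i}(V',V)$, and the Euler characteristic is the pairing $(\alpha,\alpha')$ of the two vectors.

### 3.3. Nonabelian Hodge theory

**Theorem 3.1** (Simpson [Si90]). *Tame harmonic metrics give a bijection between irreducible $\xi$-local systems, endowed with the trivial filtered structure, and simple objects of $\mathcal A_\xi$. It preserves vectors and is compatible with duals. Either object determines the metric $h$ up to a positive constant. The flat connection is $d_h+\theta+\theta^*$, where $d_h$ is the Chern connection, and the lattices are defined by orders of growth.*

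The next statement adapts to our setting the correspondence for real structures of [BaS, BCG].

**Proposition 3.2.** *(i) We have $t\in T_\xi(\alpha)$ if and only if $\mathcal A_\xi$ contains a simple Hermitian object of type $(\alpha,t)$.*

*(ii) If $c=0$ and there is an irreducible Hermitian $\xi$-connection of type $(\alpha,t)$, then $t\in T_\xi(\alpha)$.*

*Proof.* Consider a harmonic bundle as in Theorem 3.1, and smooth unitary lifts $S$ of $\sigma$ satisfying
$$S^2=1,\qquad S^*d_h=d_h,\qquad S^*\theta=\theta^*.\tag{3.2}$$
Such a lift makes the local system equivariant. Conversely, an equivariant structure $S$ multiplies $h$ by a positive constant, which is $1$ because $S^2=1$. So $S$ preserves both $d_h$ and $\theta+\theta^*$. As $\sigma$ is antiholomorphic, (3.2) follows.

Given (3.2), put
$$\langle u,v\rangle=h(u,Sv).\tag{3.3}$$
This pairing is Hermitian and $d_h$-parallel, and $\theta$ is self-adjoint for it. The resulting map $E\to E^\dagger$ is an isometry, so it respects the lattices. It is thus a Hermitian structure on the Higgs bundle, and its signatures are the traces of $S$.

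Conversely, a Hermitian structure pulls back the conjugate dual metric to a constant multiple of $h$. After rescaling $h$, it is an isometry. Then (3.3) defines a unitary lift $S$ satisfying (3.2). This proves (i).

For (ii), take the harmonic metric of the local system of the given connection. The same argument defines a unitary involution $S$ by (3.3). The metric identifies the conjugate dual of the flat connection $d_h+\theta+\theta^*$ with $d_h-\theta-\theta^*$. Flatness of the pairing therefore gives $S^*d_h=d_h$ and $S^*\theta=-\theta^*$.

Since $c=0$, the Higgs bundle with field $i\theta$ is again a simple object of $\mathcal A_\xi$, with the same harmonic metric. It satisfies (3.2), because $S^*(i\theta)=-i\theta^*=(i\theta)^*$. ∎

The same description shows that the operation $U\mapsto\sigma^*U$ on local systems corresponds to $\dagger$ on Higgs bundles.

### 3.4. Real deformations

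**Lemma 3.3.** *Let $\alpha\in\Sigma_\xi$. Let $(V_m)_{m\in M}$ be a holomorphic family of objects of $\mathcal A_\xi$, or of $\xi$-connections, with vector $\alpha$. Assume that $M$ is a connected complex manifold and that every Kodaira–Spencer map $T_mM\to H^1(V_m,V_m)$ is onto. Let $M_{\mathbb R}\neq\emptyset$ be the fixed set of an antiholomorphic involution of $M$. Then $V_m$ is simple for some $m\in M_{\mathbb R}$.*

*Proof.* The nonsimple locus is a closed analytic subset, by properness of relative Quot spaces. If it contains $M_{\mathbb R}$, it is all of $M$. Suppose this is the case.

Composition series of the $V_m$ with prescribed vectors $\gamma_1,\dots,\gamma_s$ are parametrised by a locally closed subspace of a relative flag space. Finitely many such spaces, each with $s\ge2$, cover $M$. By Sard's theorem, a smooth stratum of one of them maps submersively to $M$ at some point.

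At this point we have an object $V$ with a composition series. Let $C$ be the subcomplex of (3.1) preserving the series. Then $\mathbb H^1(C)\to H^1(V,V)$ is onto. The trace pairing, pulled back to $\mathbb H^1(C)$, therefore has rank
$$\dim H^1(V,V)\ge2p(\alpha).$$
On the other hand, the trace of a product of filtered maps is the sum of the traces on the graded pieces $V_i$. So the pairing factors through $\bigoplus_iH^1(V_i,V_i)$, which has dimension $\sum_i2p(\gamma_i)$. This contradicts Lemma 2.1(i) and (ii). ∎

**Lemma 3.4.** *Let $V\in\mathcal A_\xi$ be Hermitian of type $(\alpha,t)$, with $\operatorname{End}V=\mathbb C$.*

*(i) If $\alpha\in\Sigma_\xi$, then $t\in T_\xi(\alpha)$.*

*(ii) If $\alpha\in\Sigma_0$, then $t\in T_\zeta(\alpha)$ for some $\zeta$ with $\alpha\in\Sigma_\zeta$.*

*Proof.* Let $\mathfrak c=\{c'\in\mathbb C^I\mid c'_{a^*}=-c'_a\}$. As $\operatorname{End}V=\mathbb C$, there is a universal deformation $\widetilde M$ of $V$ in which the residues $ic'$ vary over $\mathfrak c$.

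The obstructions to the smoothness of $\widetilde M\to\mathfrak c$ lie in $H^2(V,V)$, which the trace identifies with $H^1(X,K_X)$. They are thus the obstructions for $(\det E,\operatorname{tr}\theta)$. These vanish, because $\sum_a\alpha_ac'_a=0$ on $\mathfrak c$. Hence $\widetilde M$ is smooth over $\mathfrak c$. After shrinking it, all its members are $w$-semistable and have only scalar endomorphisms.

Apply $\dagger$ to the universal family and use the Hermitian structure $\varphi$ of $V$. Universality gives an antiholomorphic involution $\tau$ of the germ $\widetilde M$, covering $c'\mapsto\overline{c'}$. It also gives isomorphisms $\varphi_m:V_{\tau m}\to V_m^\dagger$ that extend $\varphi$ continuously. At a fixed point $m$ near the base point, $\varphi_m+\varphi_m^\dagger$ is a Hermitian structure of type $(\alpha,t)$.

Now (i) follows from Lemma 3.3, applied to the fibre over $c$, and Proposition 3.2(i).

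For (ii), the fixed set of $\tau$ maps submersively to the real points of $\mathfrak c$. The points $\zeta=(w,c')$ with $c'$ real and near $c$ are Zariski dense in $\Xi$. Choose one with $\alpha\in\Sigma_\zeta$ and apply (i). ∎

**Remark 3.5.** Let $V$ be simple with vector $\beta$, with $p(\beta)>0$ and $V\cong V^\dagger$. The moduli space of simple objects is smooth of dimension $2p(\beta)$ at $V$, and $\dagger$ acts on it antiholomorphically. This action cannot be the identity. So some nearby simple object is not isomorphic to its image under $\dagger$.

### 3.5. Variation of the eigenvalues

Fix $\alpha$ and a weight $w$ in the closure of a chamber. A subbundle with vector $\gamma\le\alpha$ has $w$-degree in $\sum_a\gamma_aw_a+\mathbb Z$. When $w$ moves to $w'$, its degree changes by $\sum_a\gamma_a(w'_a-w_a)$. Hence, for $w'$ in the chamber and close to $w$,
$$w\text{-stable}\ \Longrightarrow\ w'\text{-stable}\ \Longrightarrow\ w\text{-semistable}\tag{3.4}$$
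for Hermitian Higgs bundles with vector $\alpha$. Such bundles have degree zero for every weight.

*Proof of Proposition 2.2.* Suppose $t\in T_\xi(\alpha)$ with $\xi=(w,c)$, and put
$$\Omega=\{\zeta\in\Xi\mid t\in T_\zeta(\alpha)\}.$$
Equivariant local systems are representations of a finitely generated group, so $\Omega$ is constructible by Chevalley's theorem. By Proposition 3.2(i) and (3.4), it contains $(w',c)$ for all $w'$ in a nonempty open set. These points are Zariski dense. Therefore $\Omega$ contains a dense Zariski open subset of $\Xi$.

Now let $\xi_1=(w_1,c_1)$ satisfy $\alpha\in\Sigma_{\xi_1}$. Choose a chamber whose closure contains $w_1$. We can find $w'$ in this chamber, as close to $w_1$ as we like, with $(w',c_1)\in\Omega$. This gives a $w'$-stable Hermitian Higgs bundle of type $(\alpha,t)$. It has only scalar endomorphisms, and it lies in $\mathcal A_{\xi_1}$ by (3.4). Lemma 3.4(i) gives $t\in T_{\xi_1}(\alpha)$. ∎

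### 3.6. Folding

The construction below is a two-sided form of Mukai's reflection at a rigid object; compare [Yos, Ma].

*Proof of Proposition 2.3.* **Step 1: $\alpha'$ lies in $\Sigma_0$.** We claim that the reflection $s_\beta$ permutes $\Delta_\eta\setminus\{\beta\}$.

Let $\gamma\in\Delta_\eta$. Then $s_\beta\gamma$ is a root with $\eta^{s_\beta\gamma}=1$, so its rank is nonzero. Suppose the rank is negative. Then $\delta=-s_\beta\gamma$ lies in $\Delta_\eta$, and $\gamma+\delta$ is a multiple of $\beta$. Write $\gamma$ and $\delta$ as sums of elements of $\Sigma_\eta$. The terms other than $\beta$ add up to a nonnegative multiple of $\beta$, which pairs nonpositively with $\beta$ by Lemma 2.1(iii). So there are no such terms, and $\gamma=\beta$. This proves the claim.

The same holds for $\beta^*$. The map $s=s_\beta s_{\beta^*}$ commutes with $*$, and neither $\beta$ nor $\beta^*$ lies in $\Delta_0$. Hence $s$ permutes $\Delta_0$. It is additive and preserves $p$, so it preserves $\Sigma_0$. Finally, $s\alpha=\alpha'$.

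Since also $s\alpha'=\alpha$, it remains only to prove $T(\alpha)\subset T(\alpha')$.

**Step 2: a construction in $\mathcal A_\eta$.** By Theorems 1.1 and 3.1 there is a simple object $R\in\mathcal A_\eta$ with vector $\beta$. Duality and the Euler characteristic give
$$H^1(R,R)=0,\qquad H^i(R,R^\dagger)=H^i(R^\dagger,R)=0\ \text{ for all }i.\tag{3.5}$$

Let $V_0\in\mathcal A_\eta$ admit no nonzero morphism to or from $R$ or $R^\dagger$. Let $(P,Q)$ be $(R,R^\dagger)$ or $(R^\dagger,R)$, and take subspaces
$$K_1\subset\operatorname{Ext}^1(V_0,P),\qquad K_2\subset\operatorname{Ext}^1(Q,V_0).$$
The first defines a tautological extension
$$0\to P\otimes K_1^\vee\to N\to V_0\to0 .$$
By (3.5), $\operatorname{Ext}^1(Q,N)=\operatorname{Ext}^1(Q,V_0)$. So the second defines an extension
$$0\to N\to V(K_1,K_2)\to Q\otimes K_2\to0 .$$

This three-step filtered object is determined by its two adjacent extension classes. Likewise, endomorphisms of its three graded pieces lift to the whole object exactly when they are compatible with those classes. There are no nonzero morphisms between different graded pieces. Therefore
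$$\operatorname{End}V(K_1,K_2)=\{f\in\operatorname{End}V_0\mid f^*K_1\subset K_1,\ f_*K_2\subset K_2\}.\tag{3.6}$$

**Step 3: removing $R$ and $R^\dagger$.** Let $t\in T(\alpha)$ and write $\eta=(w,c)$. Choose a general $w'$ in the chamber, close to $w$. Then $\alpha\in\Sigma_{(w',c)}$, and $\deg_{w'}R\ne0$ because $\beta\ne\beta^*$. Exchanging $R$ and $R^\dagger$ if necessary, we assume $\deg_{w'}R<0$.

By Proposition 2.2 there is a $w'$-stable Hermitian Higgs bundle $V$ of type $(\alpha,t)$. It lies in $\mathcal A_\eta$ by (3.4). A nonzero map $V\to R$ would be onto, so stability gives $\operatorname{Hom}(V,R)=0$.

Let $F=R\otimes\operatorname{Hom}(R,V)\subset V$ and $l=\dim\operatorname{Hom}(R,V)$. By (3.5), $F$ is isotropic. Put
$$N=\ker(V\cong V^\dagger\to F^\dagger),\qquad V_0=N/F .$$
Then $V_0$ is Hermitian, with signatures $t$ and vector $\alpha_0=\alpha-l(\beta+\beta^*)$.

Since $\operatorname{Ext}^1(R,R)=0$, we have $\operatorname{Hom}(R,V/F)=0$. Since $\operatorname{Hom}(V,R)=0$ and $\operatorname{Ext}^1(F^\dagger,R)=0$, we have $\operatorname{Hom}(N,R)=0$. So there are no nonzero maps between $V_0$ and $R$ in either direction. Applying $\dagger$ gives the same for $R^\dagger$.

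The vanishing of $\operatorname{Hom}(N,R)$ also shows that $\operatorname{Hom}(F,R)\to\operatorname{Ext}^1(V_0,R)$ is injective. Call its image $K$. As $V/F\cong N^\dagger$, we obtain $V\cong V(K,K^\dagger)$.

**Step 4: reattaching them in the opposite order.** Put $m=(\alpha,\beta)$. Then
$$\dim\operatorname{Ext}^1(V_0,R)=-(\alpha_0,\beta)=2l-m .$$
So the annihilator $K^\perp\subset\operatorname{Ext}^1(R,V_0)$ has dimension $l-m$. Define
$$V'=V\big((K^\perp)^\dagger,K^\perp\big).$$
Its vector is $\alpha_0+(l-m)(\beta+\beta^*)=\alpha'$.

An endomorphism of $V_0$ preserves $K$ if and only if it preserves $K^\perp$. The same holds for their images under $\dagger$. By (3.6), $\operatorname{End}V'\cong\operatorname{End}V=\mathbb C$.

The objects $V'$ and $V'^\dagger$ have the same extension data. So there is a filtered isomorphism $\varphi':V'\to V'^\dagger$ inducing the Hermitian structure of $V_0$. Now $\varphi'^\dagger$ is a scalar multiple of $\varphi'$, and comparison on $V_0$ shows that the scalar is $1$.

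The bottom step of $V'$ is isotropic, and its orthogonal is the middle step. Hence $V'$ has the same signatures $t$ as $V_0$. By Step 1 and Lemma 3.4(ii), $t\in T(\alpha')$. ∎

### 3.7. Generic Hermitian bundles

In this subsection $\xi=(w,0)$ consists of roots of unity. For parabolic bundles $E,F$ with vectors $\alpha,\beta$, put
$$\chi(E,F)=\dim\operatorname{Hom}(E,F)-\dim\operatorname{Ext}^1(E,F).$$
Riemann–Roch gives
$$\chi(E,F)=(1-g)|\alpha||\beta|+|\alpha|\deg F-|\beta|\deg E-\sum_x\sum_{a,b\in I_x}\alpha_a\beta_b\{w_b-w_a\}.\tag{3.7}$$
In particular $\chi(E,F)+\chi(F,E)=(\alpha,\beta)$.

Let $a,b\in I_x$, and let $d>0$ satisfy $d\equiv w_b-w_a\pmod{\mathbb Z}$. A *shift from $a$ to $b$* adds $e_b-e_a$ to the vector of $F$ and $d$ to its degree. It changes (3.7) by
$$\sum_{a'\in I_x}\alpha_{a'}\big(d-\{w_b-w_{a'}\}+\{w_a-w_{a'}\}\big).$$
Each bracket is an integer greater than $-1$, and the bracket for $a'=b$ is positive. Thus
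$$\text{a shift increases }\chi(E,\cdot)\text{ by at least }\alpha_b,\text{ and by exactly }d|\alpha|\text{ if }a=b.\tag{3.8}$$

**Lemma 3.6.** *Let $E\cong E^\dagger$ be a parabolic bundle whose vector $\alpha\in\Sigma_0$ has no folding root. Suppose that $\operatorname{Ext}^1(E_1,E_2)=0$ for every decomposition $E=E_1\oplus E_2$. Then every direct summand of $E$ has degree zero.*

*Proof.* Otherwise $E$ has an indecomposable summand $B$ of negative degree, with vector $\beta$. Then $B^\dagger$ is another summand, so $\beta+\beta^*\le\alpha$. The numbers $\chi(B,B^\dagger)$ and $\chi(B^\dagger,B)$ are nonnegative, and their sum is $\nu=(\beta,\beta^*)$. Also
$$\sum_a(\beta^*_a-\beta_a)^2=2(\beta,\beta)-2\nu.\tag{3.9}$$

Suppose $(\beta,\beta)\le0$. Then (3.9) gives $\beta=\beta^*$ and $\nu=\chi(B,B)=0$. So $B^\dagger$ differs numerically from $B$ by a shift with $a=b$. By (3.8), $\chi(B,B^\dagger)>0$, a contradiction.

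Hence $(\beta,\beta)>0$ and $g=0$. The vector of an indecomposable parabolic bundle on $\mathbb P^1$ is a root [CB10]. So $\beta$ is a real root, $\chi(B,B)=1$, and $\nu\in\{0,1,2\}$. The hypothesis on $E$ gives $\chi(E,B)\ge1$. Since $\chi(B,E)=\chi(E,B^\dagger)$, we obtain
$$(\alpha,\beta)\ge2+\chi(E,B^\dagger)-\chi(E,B).\tag{3.10}$$
We rule out each value of $\nu$.

*The case $\nu=2$.* Here $\beta=\beta^*$, and $B^\dagger$ differs from $B$ by a shift with $a=b$ and $d\in\mathbb Z_{>0}$. Then $2\ge\chi(B,B^\dagger)=1+d|\beta|$, so $|\beta|=1$. By (3.8) and (3.10), $(\alpha,\beta)\ge|\alpha|+2$. The root $s_\beta\alpha$ thus has negative rank, so all its entries are nonpositive. This forces $\alpha$ to have the same support as $\beta$, and so to be a multiple of $\beta$. But $|\alpha|\ge2$, and such a multiple of a real root is not a root.

*The case $\nu=1$.* By (3.9), $\beta^*-\beta=e_b-e_a$, where $b=a^*$ and both labels lie in one $I_x$. So $B^\dagger$ differs from $B$ by a shift from $a$ to $b$. By (3.8),
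$$1\ge\chi(B,B^\dagger)\ge1+\beta_b ,$$
whence $\beta_b=0$ and $\beta_a=1$. By (3.8) and (3.10), $(\alpha,\beta)\ge\alpha_b+2=\alpha_a+2$. The root $s_\beta\alpha$ then has $a$-entry at most $-2$ and $b$-entry $\alpha_b>0$. No root has such entries.

*The case $\nu=0$.* Now
$$\beta^*-\beta=e_b-e_{b^*}+e_{b'}-e_{b'^*}$$
for two different pairs $\{b,b^*\}$ and $\{b',b'^*\}$. Hence $\eta^\beta=\varepsilon(\eta_b\eta_{b'})^{-1}$ for all $\eta\in\Xi$, with a fixed sign $\varepsilon$.

The equation $\eta^\beta=1$ has a solution in $\Xi$ unless $\varepsilon=1$ and $b,b'^*$ lie in the same $I_x$. In that exceptional case, $\xi^\beta=\exp(-2\pi i\deg B)$ shows that $d=-\deg B$ is congruent to $w_b+w_{b'}$ modulo $\mathbb Z$. Then $B^\dagger$ differs from $B$ by two shifts of degree $d$, one from $b'^*$ to $b$ and one from $b^*$ to $b'$. This gives $\chi(B,B^\dagger)\ge1$, contradicting $\nu=0$.

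So $\beta\in\Delta_\eta$ for some $\eta\in\Xi$. Also $(\alpha,\beta)>0$, since both $\chi(E,B)$ and $\chi(B,E)$ are at least $1$. By Lemma 2.1(iii) there is $\gamma\in\Sigma_\eta$ with $\gamma\le\beta$ and $(\alpha,\gamma)>0$. We show that $\gamma$ is a folding root, which is the desired contradiction.

Certainly $\gamma+\gamma^*\le\alpha$. The vector $\alpha$ is a sum of elements of $\Sigma_\eta$, and those different from $\gamma$ pair nonpositively with $\gamma$. Hence $(\gamma,\gamma)>0$, so $\gamma$ is real.

Next, Lemma 2.1(iii) applied to $\Sigma_0$ gives
$$(\alpha,\delta)\le0\quad\text{for all }\delta\in\Delta_0\text{ with }|\delta|<|\alpha|.\tag{3.11}$$
Thus $\gamma\ne\gamma^*$, and so $(\gamma,\gamma^*)\le0$. If this pairing were negative, $\gamma+\gamma^*$ would be a root [Kac90, Proposition 5.1], and it would lie in $\Delta_0$. By (3.11) it would have rank $|\alpha|$. This forces $\gamma=\beta$, contradicting $\nu=0$. Therefore $(\gamma,\gamma^*)=0$. ∎

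*Proof of Proposition 2.4.* Let $t\in\operatorname{Adm}(\alpha)$. Torsion points are Zariski dense in $\Xi$. So we can choose $\xi$ and an even $N\geq4$ with $\alpha\in\Sigma_\xi$ and $\xi_a^N=1$ for all $a$.

Give $X$ the orbifold structure with cyclic isotropy of order $N$ along $D$. Parabolic bundles with weights in $N^{-1}\mathbb Z$ are the same as holomorphic orbifold bundles [Bi97]. Under this identification, $\xi$-connections are holomorphic connections.

**A smooth model.** The isotropy groups of $X/\sigma$ are cyclic at its cone points, of order two along its mirrors, and dihedral at its corners. Admissibility provides unitary representations of these groups, of type $(\alpha,t)$, which agree along each mirror. They define an orbifold bundle near the singular locus. It extends to all of $X/\sigma$, because complex vector bundles on circles are trivial.

We obtain a smooth orbifold bundle on $X$ with a metric $h$ and a unitary involution $S$ lifting $\sigma$, with traces $t$. Let $\mathcal U$ be its space of unitary connections. It is the complex affine space of holomorphic structures $E_A$, and $S$ acts on it by an antilinear affine involution. Formula (3.3) identifies $E_A^\dagger$ with $E_{S^*A}$. In particular, a fixed point $A$ gives a Hermitian bundle of type $(\alpha,t)$.

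**A generic fixed point.** Call $A\in\mathcal U$ *generic* if $\dim\operatorname{End}E_A$ is minimal. There is a generic fixed point. Indeed, if a generic $A$ is not fixed, the complex line through $A$ and $S^*A$ contains a real line of fixed points. By semicontinuity, the nongeneric points of this complex line form a discrete set.

If $A$ is generic and $E_A=E_1\oplus E_2$, then $\operatorname{Ext}^1(E_1,E_2)=0$. Otherwise a nonsplit extension would give a point of $\mathcal U$ with a smaller endomorphism algebra. This is the usual argument for the canonical decomposition [Kac82].

By Lemma 3.6, at a generic fixed point all summands of $E_A$ have degree zero. Weil's criterion for parabolic bundles says that a bundle with this property admits a $\xi$-connection [Bi02], [CB04, Theorem 7.1].

**An irreducible connection.** Let $A_0$ be a generic fixed point. Choose an $S$-stable finite-dimensional complex affine subspace through $A_0$ whose tangent space maps onto $H^1(\mathcal End\,E_{A_0})$. Let $\mathcal B$ be a small $S$-stable ball about $A_0$ in this subspace.

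Every point of $\mathcal B$ is generic. Hence the cohomology groups of $\mathcal End\,E_A$ and their Serre duals form holomorphic vector bundles on $\mathcal B$. Moreover $T_A\mathcal B\to H^1(\mathcal End\,E_A)$ is onto for every $A\in\mathcal B$.

The Atiyah class is a holomorphic section of one of these vector bundles. It vanishes at all fixed points of $\mathcal B$, so it vanishes identically. The pairs $(A,\nabla)$, with $A\in\mathcal B$ and $\nabla$ a $\xi$-connection on $E_A$, therefore form a holomorphic affine bundle $M\to\mathcal B$.

The Kodaira–Spencer maps of this family are onto, by the exact sequence
$$H^0\big(\mathcal End_{\mathrm{spar}}E\otimes K_X(D)\big)\to H^1(V,V)\to H^1(\mathcal End_{\mathrm{par}}E).$$
The map $(A,\nabla)\mapsto(S^*A,\nabla^\dagger)$ is an antiholomorphic involution of $M$. It acts affinely on the fibre over $A_0$, so it has a fixed point. Its fixed points are Hermitian connections of type $(\alpha,t)$, and by Lemma 3.3 one of them is irreducible. Proposition 3.2(ii) now gives $t\in T_\xi(\alpha)$. ∎

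## 4. Applications

### 4.1. Coxeter groups, Hecke algebras and plane groups

Let $W$ be the Coxeter group of §1, with $2\le m_j<\infty$. Let $\mathcal H$ be its Iwahori–Hecke algebra over $\mathbb C$, with quadratic relations $(T_j-q_j)(T_j+1)=0$ and $q_j\ne0,-1$. The case $q_j=1$ is the group algebra.

Suppose given, for each $j$, a semisimple $n$-dimensional module $M_j$ over the subalgebra generated by $T_j$ and $T_{j+1}$. Assume that $T_j$ has the same trace on $M_{j-1}$ and $M_j$. The elements
$$S_j=\frac{2T_j+1-q_j}{q_j+1}$$
are involutions, so the $M_j$ determine data $(\xi,\alpha,t)$ as in §1.1.

**Corollary 4.1.** *There is a simple $\mathcal H$-module restricting to $M_j$ for every $j$ if and only if $(\xi,\alpha,t)$ satisfies condition (a) or (b) of Theorem A.*

*Proof.* Each defining relation of $\mathcal H$ involves only one adjacent pair of generators. So every tuple of involutions with the prescribed pairs defines an $\mathcal H$-module. ∎

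More generally, let $\Gamma$ be a cocompact discrete group of isometries of the hyperbolic plane $\mathbb H^2$, whose orientation-preserving subgroup $\Gamma^+$ has index two. Take $X=\mathbb H^2/\Gamma^+$ with its induced involution, and let $D$ contain the branch points.

Representations of $\Gamma$ are the equivariant local systems whose local monodromies have orders dividing the branching orders. The data $(\xi,\alpha,t)$ record exactly the restrictions of a representation to the finite subgroups of $\Gamma$. We obtain the following.

**Corollary 4.2.** *A compatible system of representations of the finite subgroups of $\Gamma$ comes from an irreducible representation of $\Gamma$ if and only if its data satisfy condition (a) or (b). If $X$ has genus at least two, every compatible system of positive dimension does.* ∎

### 4.2. When folding is needed

Return to the setting of Theorem A. In two broad cases no fold is possible.

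**Corollary 4.3.** *Let $\alpha=\alpha^*\in\Sigma_\xi$. Suppose that $r\le1$, or that*
$$\sum_j\max_{a\in I_j}\alpha_a\le(k-2)|\alpha| .$$
*Then every $t$ satisfying (1.1) is realised by a tuple with $(A_j)_j$ irreducible.*

*Proof.* By (3.9), a folding root involves two pairs $\{a,a^*\}$, so it requires $r\ge2$. The displayed inequality gives $(\alpha,\beta)\le0$ for all $\beta\ge0$. In both cases $\alpha^{\mathrm{red}}=\alpha$. ∎

The first case includes all right-angled polygon groups. The following example shows that folding cannot be omitted in general.

**Example 4.4.** Let $k=4$ and $n=5$, and let $\lambda,\mu$ be generic. Prescribe the eigenvalues
$$A_1,A_2:\ (1,1,1,1,-1),\qquad A_3:\ (1,\lambda,\lambda,\lambda^{-1},\lambda^{-1}),\qquad A_4:\ (1,\mu,\mu,\mu^{-1},\mu^{-1}).$$
Then
$$\operatorname{Adm}(\alpha)=\{\pm(1,-1,1,1),\ \pm(1,3,1,1)\}.$$
The rank one vector $\beta$ with eigenvalues $(1,1,\lambda,\mu)$ is a folding root, with $(\alpha,\beta)=2$. The fold is the rank one vector with eigenvalues $(-1,-1,1,1)$. It lies in $\Sigma_0$, so $\alpha$ does too, by Proposition 2.3. Its admissible traces are $\pm(1,-1,1,1)$, and Theorem A says that exactly these occur for $\alpha$.

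The exclusion of $(1,3,1,1)$ can be checked directly. For these traces, put $P_j=(1-S_j)/2$. The local data force $P_2$ to have rank one, with $P_2=P_jP_2=P_2P_j$ for $j=1,3$. They also force
$$4P_3P_4P_3=(2+\lambda+\lambda^{-1})P_3,\qquad4P_1P_4P_1=(2+\mu+\mu^{-1})P_1 .$$
Multiplying both equations on each side by $P_2$ gives $\lambda+\lambda^{-1}=\mu+\mu^{-1}$, which is false for generic $\lambda,\mu$.
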